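\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Ks}{\mathcal{K}_{sym}}
\newcommand{\Sp}{\mathbb{S}^1}

\begin{document}

\title[Convergence of planar centro-affine flows]{A short proof of convergence for centro-affine flows of symmetric convex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivaki proved that the contracting $p$-centro-affine flow, $p>1$, shrinks every smooth, origin-symmetric, strictly convex plane curve to the origin, and that the curves rescaled to enclose area $\pi$ approach the unit circle modulo $SL(2)$. We give a short proof. Once the area is known to vanish, it uses only the first variation of the area product and elementary identities for the equation $w''+kw=0$. It needs no affine isoperimetric inequality and no regularity estimate for the rescaled curves. The proof works for all $p>0$ and shows that the rescaled curves converge to one fixed ellipse. The theorem for the expanding flow follows by duality.
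\end{abstract}

\maketitle

\section{Introduction}

The affine normal flow contracts convex curves and hypersurfaces to ellipsoidal points, by work of Sapiro and Tannenbaum \cite{ST} and Andrews \cite{A1}. Stancu \cite{S} placed it in a one-parameter family of flows which commute with special linear maps, though in general not with translations. This paper concerns the long time behavior of that family in the plane.

Let $\Ks$ be the class of origin-symmetric convex bodies in $\mathbb{R}^2$ whose boundary is smooth and has positive curvature $\kappa$. For $K\in\Ks$, we regard the support function $s$ and the radius of curvature $\rr=1/\kappa=s_{\theta\theta}+s$ as functions of the outer normal $z=(\cos\theta,\sin\theta)$. The \emph{centro-affine curvature} is
\begin{equation}\label{e:k}
k=\frac{1}{s^3\rr}=\frac{[\gamma',\gamma'']}{[\gamma,\gamma']^3},
\end{equation}
where $\gamma$ is any regular counterclockwise parametrization of $\partial K$ and $[\cdot,\cdot]$ is the determinant. We write $A$ for area, $B$ for the unit disk, $K^\circ$ for the polar body, and $\tilde K=\sqrt{\pi/A(K)}\,K$.

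Fix $p>0$ and put $\alpha=\frac{p}{p+2}\in(0,1)$. The contracting and the expanding $p$-flows move the boundary with velocities $-sk^\alpha z$ and $sk^{-\alpha}z$. After the usual reparametrization by the normal (see \cite{A2}), they are equivalent to
\begin{equation}\label{e:con}
\partial_ts=-s\,k^{\alpha}
\end{equation}
and, respectively,
\begin{equation}\label{e:exp}
\partial_ts=s\,k^{-\alpha}.
\end{equation}
For $p=1$, equation \eqref{e:con} is the affine normal flow.

For $p>1$, Ivaki \cite{I1} showed that under either flow $\tilde K_t$ tends to $B$ modulo $SL(2)$ in the Hausdorff metric. He obtains convergence to a point from a family of pointwise monotone quantities and Lutwak's $p$-affine isoperimetric inequality \cite{Lu}. To identify the shape, he computes the evolution of the $p$-affine length in affine arc-length and estimates it by means of Minkowski's inequality. He then traps the curves between ellipses along a sequence of times, and concludes with the equality case of Santal\'o's inequality. Ivaki and Stancu \cite{IS} gave a second proof of the convergence of the shape. It also yields smooth convergence, which we do not consider, and extends to higher dimensions for a range of $p$. It rests on curvature estimates for both the flow and its dual, uniform higher regularity of the rescaled solutions, the monotonicity of the $p$-affine isoperimetric ratio, and the equality case of Lutwak's inequality. See \cite{I2} for ancient solutions, \cite{I3} for $p=\infty$, and \cite{JPZ} for a recent fourth-order analogue.

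We prove the two main theorems of \cite{I1} in the following form. They are slightly stronger than the originals, since $p\le 1$ is allowed and $L$ does not depend on time.

\begin{theorem}\label{t:con}
Let $p>0$ and $K_0\in\Ks$. Equation \eqref{e:con} has a unique maximal smooth solution $\{K_t\}_{t\in[0,T)}\subset\Ks$ starting from $K_0$. The time $T$ is finite, and $K_t$ shrinks to the origin as $t\to T$. Moreover, there is $L\in SL(2)$ such that $L(\partial\tilde K_t)$ converges to the unit circle in the Hausdorff metric.
\end{theorem}

\begin{theorem}\label{t:exp}
Let $p>0$ and $K_0\in\Ks$. Equation \eqref{e:exp} has a unique maximal smooth solution $\{K_t\}_{t\in[0,T)}\subset\Ks$ starting from $K_0$. The time $T$ is finite, and $\min s(\cdot,t)\to\infty$ as $t\to T$. Moreover, there is $L\in SL(2)$ such that $L(\partial\tilde K_t)$ converges to the unit circle in the Hausdorff metric.
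\end{theorem}

The idea is to measure everything by one number $\delta$, the $L^1$ distance from the centro-affine curvature of $\tilde K_t$ to the constant $1$. The area product $P=A(K_t)A(K_t^\circ)/\pi^2$, whose monotonicity is due to Stancu \cite{S}, increases at a rate of at least a multiple of $\delta^2$. On the other hand, one integration by parts gives $|1-P|\le2\pi\delta^2$. Together these facts make $\delta$ integrable in time. Since $\delta$ also bounds the rate at which $\partial\tilde K_t$ sweeps out area, the bodies $\tilde K_t$ converge. Convergence of $K_t$ to a point then requires no separate argument.

Deducing finite length of a trajectory from such a pair of inequalities is the method of \L ojasiewicz and Simon \cite{Si}, although none of their results is used. The description of a symmetric curve by Hill's equation $w''+kw=0$ is classical. It serves in \cite[\S4]{I1} for a pointwise Sturm comparison, and its relation to the area product is explained by Tabachnikov \cite{Ta}, following R.~Schwartz. Our contribution is the $L^1$ estimates of Lemma~\ref{l:hill} and their use along the flow. The outside results we need are the basic parabolic theory recalled in Section~2 and Blaschke's selection theorem.

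In Section 2 we show, by the standard argument, that the contracting flow exists until the area vanishes. Section 3 contains the estimates for a single curve. Theorems~\ref{t:con} and~\ref{t:exp} are proved in Sections 4 and 5. The last section recovers the classification of homothetic solutions and the $p$-affine isoperimetric inequality.

\section{Existence until the area vanishes}

An origin-symmetric convex body $K$ satisfies, for every $R>0$,
\begin{equation}\label{e:box}
A(K\cap RB)\le 4R\min s,\qquad 2\min s\cdot\max s\le A(K).
\end{equation}
Indeed, $K$ lies in a strip of width $2\min s$, and it contains a rhombus with half-diagonals $\min s$ and $\max s$.

Besides the maximum principle, we use two facts about parabolic equations \cite{KS,Li}.
\begin{enumerate}
\item[(a)] An equation $\partial_ts=G(s,s_{\theta\theta})$ on $\Sp$ with smooth initial data has a unique smooth solution for a short time, provided $G$ is smooth and $\partial G/\partial s_{\theta\theta}>0$ near the data.
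\item[(b)] Let $F$ be a bounded smooth solution of $\partial_tF=a_2F_{\theta\theta}+a_0F$ on $\Sp\times[0,T)$, where $a_2>0$ and $a_2$, $1/a_2$, $a_0$ are bounded. Then, away from $t=0$, $F$ is bounded in a parabolic H\"older space $C^\beta$ (Krylov--Safonov). If $a_2$ and $a_0$ are bounded in $C^{m+\beta}$ away from $t=0$, then so is $F$ in $C^{m+2+\beta}$ (Schauder).
\end{enumerate}
By (a), equation \eqref{e:con} has a unique maximal solution with $s>0$ and $\rr>0$, defined on an interval $[0,T)$. Uniqueness gives $s(\theta+\pi,t)=s(\theta,t)$, so $K_t\in\Ks$. The next proof uses Tso's auxiliary function \cite{Ts}, as do \cite{I1,IS}.

\begin{proposition}\label{p:area}
The time $T$ is finite, and $A(K_t)\to0$ as $t\to T$.
\end{proposition}

\begin{proof}
At a spatial maximum of $s$ we have $\rr\le s$, and hence $\partial_t(s^{4\alpha})\le-4\alpha$. Thus $T<\infty$.

Suppose that the area does not tend to zero. The bodies $K_t$ decrease, so \eqref{e:box} gives constants with $0<2\rho\le s\le R$ on $[0,T)$. Let $F=s^{1-3\alpha}\rr^{-\alpha}$ be the speed. From $\partial_ts=-F$ and $\partial_t\rr=-(F_{\theta\theta}+F)$ we get
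\begin{equation}\label{e:F}
\partial_tF=\frac{\alpha F}{\rr}\,(F_{\theta\theta}+F)+(3\alpha-1)\frac{F^2}{s}.
\end{equation}
For $b\in\{0,\rho\}$, substituting $F=(s-b)Q$ gives
\[
\partial_tQ=\frac{\alpha Q}{\rr}\bigl((s-b)Q_{\theta\theta}+2s_\theta Q_\theta\bigr)
+Q^2\Bigl(4\alpha+(1-3\alpha)\frac bs-\frac{\alpha b}{\rr}\Bigr).
\]
For $b=0$ the last term is positive. The minimum of $Q=k^\alpha$ therefore does not decrease, and $\rr$ is bounded above. For $b=\rho$ the last term is negative wherever $\rr<\alpha\rho/5$, and hence wherever $Q$ exceeds a constant depending only on $\alpha,\rho,R$. So $Q$ is bounded above, and $\rr$ is bounded away from zero.

Now (b) applies to \eqref{e:F}, viewed as a linear equation for $F$, and bounds $F$ in $C^\beta$. The function $s$ is uniformly Lipschitz, since $|s_\theta|\le R$ and $\partial_ts=-F$. Hence $\rr=(s^{1-3\alpha}/F)^{1/\alpha}$ and the coefficients of \eqref{e:F} are bounded in $C^\beta$. Repeated use of the Schauder estimates, together with $s_{\theta\theta}=\rr-s$ and $\partial_ts=-F$, bounds all derivatives of $s$ up to time $T$. Thus $K_t$ has a smooth limit in $\Ks$, and (a) continues the solution beyond $T$. This is a contradiction.
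\end{proof}

\section{Centro-affine setting}

For a function $g$ on the boundary of $K\in\Ks$, define the average
\[
\av{g}=\frac1{2A(K)}\int_{\Sp}g\,s\rr\,d\theta .
\]
It satisfies $\av1=1$, and the underlying measure does not change when $K$ is dilated. The area product $P=A(K)A(K^\circ)/\pi^2$ is invariant under $GL(2)$. When $A(K)=\pi$, we have
\begin{equation}\label{e:P}
P=\frac1{2\pi}\int_{\Sp}s^{-2}\,d\theta=\av{k}.
\end{equation}

\begin{lemma}\label{l:hill}
Let $K\in\Ks$ have area $\pi$, and put $\delta=\av{|k-1|}$. Then:
\begin{enumerate}
\item $P\le7$;
\item for some $L\in SL(2)$, the Hausdorff distance between $L(\partial K)$ and $\Sp$ is at most $2\pi\delta$;
\item $|1-P|\le2\pi\delta^2$;
\item $\delta\le6\av{|k-P|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize $\partial K$ as $\gamma(u)$, where $du=s\rr\,d\theta$. Then $[\gamma,\gamma']=1$ and $\gamma(u+\pi)=-\gamma(u)$, and $\av g=\frac1\pi\int_0^\pi g\,du$ for $\pi$-periodic $g$. Differentiating $[\gamma,\gamma']=1$ shows that $\gamma''$ is parallel to $\gamma$, so $\gamma''=-k\gamma$ by \eqref{e:k}. Identify $\mathbb{R}^2$ with $\mathbb{C}$, and let $L\in SL(2)$ send $\gamma(0)$ to $1$ and $\gamma'(0)$ to $i$. The curve $w=L\gamma$ satisfies
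\begin{equation}\label{e:hill}
w''+w=(1-k)w,\qquad w(0)=1,\quad w'(0)=i,\qquad w(u+\pi)=-w(u).
\end{equation}

(1) The function $y=\operatorname{Im}w$ vanishes at $0$ and $\pi$ and is positive in between. Since $y''=-ky$, it is concave on $[0,\pi]$. As $y'(0)=1$ and $y'(\pi)=-1$, we get $|y|\le\pi/2$. The tangents to the convex curve $w$ at $\pm1$ are vertical, so $|\operatorname{Re}w|\le1$. Hence $|w|\le2$. By \eqref{e:box}, $LK$ contains $\frac\pi8B$. Therefore $(LK)^\circ\subset\frac8\pi B$, and $P\le64/\pi^2<7$.

(2) Variation of constants in \eqref{e:hill} gives, for $0\le u\le\pi$,
\begin{equation}\label{e:close}
|w(u)-e^{iu}|=\left|\int_0^u\sin(u-\xi)\,(1-k(\xi))\,w(\xi)\,d\xi\right|\le2\pi\delta .
\end{equation}
By symmetry, the bound holds for all $u$.

(3) By \eqref{e:hill}, $(1-k)we^{-iu}$ is the derivative of the $\pi$-periodic function $(w'+iw)e^{-iu}$, so its average is zero. Thus, by \eqref{e:P} and \eqref{e:close},
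\[
|1-P|=\left|\av{(1-k)(1-we^{-iu})}\right|\le2\pi\delta^2 .
\]

(4) In the same way, $(1-k)y\sin u$ is the derivative of $y'\sin u-y\cos u$, which vanishes at $0$ and $\pi$. With $M=\max y$, it follows that
\[
|1-P|\int_0^\pi y\sin u\,du=\left|\int_0^\pi(k-P)\,y\sin u\,du\right|\le\pi M\av{|k-P|}.
\]
Concavity gives $y\ge\frac M\pi\min(u,\pi-u)$, so the integral on the left is at least $2M/\pi$. Hence $|1-P|\le\frac{\pi^2}{2}\av{|k-P|}$, and
\[
\delta\le\av{|k-P|}+|1-P|\le6\av{|k-P|}.\qedhere
\]
\end{proof}

\section{Normalized flow and convergence to a point}

Let $K_t$ solve \eqref{e:con}. We index the bodies $\tilde K_t$ by the customary time
\[
\tau=\int_0^t\bigl(\pi/A(K_{t'})\bigr)^{2\alpha}\,dt' .
\]
\emph{In this section $s$, $\rr$, $k$, $P$ and $\delta$ refer to the normalized body $\tilde K_\tau$.} A dilation by $\lambda$ multiplies the centro-affine curvature by $\lambda^{-4}$, and the derivative of the area is the integral of the normal velocity. Consequently
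\begin{equation}\label{e:norm}
\frac{d}{d\tau}\log A(K_t)=-2\av{k^\alpha},\qquad
\partial_\tau s=-vs,\quad\text{where } v=k^\alpha-\av{k^\alpha}.
\end{equation}
By Jensen's inequality, $\av{k^\alpha}\le P^\alpha\le7$. Since $A(K_t)\to0$, the time $\tau$ ranges over all of $[0,\infty)$. Below, $c=\alpha/(1080\pi)$, and $C$ denotes constants that depend only on $p$.

\begin{proposition}\label{p:decay}
For all $\tau\ge0$,
\[
0\le1-P(\tau)\le e^{-2c\tau}\qquad\text{and}\qquad\int_\tau^\infty\delta\le Ce^{-c\tau}.
\]
\end{proposition}

\begin{proof}
Differentiate \eqref{e:P}, using \eqref{e:norm}. As $\av v=\av{k-P}=0$, we find
\[
\frac{dP}{d\tau}=\frac1\pi\int_{\Sp}s^{-2}v\,d\theta=2\av{kv}=2\av{(k-P)(k^\alpha-P^\alpha)}.
\]
Between $k$ and $P$, the derivative of $\xi\mapsto\xi^\alpha$ is at least $\alpha/(1+k+P)$, because $\xi^{1-\alpha}\le1+\xi$. The Cauchy--Schwarz inequality, used as in the usual proof of Pinsker's inequality, then gives
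\[
\frac{dP}{d\tau}\ge2\alpha\av{\frac{(k-P)^2}{1+k+P}}\ge\frac{2\alpha}{1+2P}\av{|k-P|}^2 .
\]
By parts (1), (4) and (3) of Lemma~\ref{l:hill},
\begin{equation}\label{e:key}
\frac{dP}{d\tau}\ge\frac{\alpha}{270}\,\delta^2\ge2c\,|1-P| .
\end{equation}
If $P$ ever exceeded $1$, it would grow at least linearly from then on, contrary to $P\le7$. So $P\le1$, and integrating \eqref{e:key} gives the first claim. Furthermore,
\[
\left(\int_\tau^{\tau+1}\delta\right)^2\le\int_\tau^{\tau+1}\delta^2\le\frac{270}{\alpha}\bigl(1-P(\tau)\bigr)\le Ce^{-2c\tau}.
\]
Taking square roots and summing over $\tau,\tau+1,\dots$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:con}]
Existence, uniqueness and the finiteness of $T$ were shown in Section~2.

Let $r(\phi,\tau)$ be the radial function of $\tilde K_\tau$. The boundary point $re^{i\phi}$ has normal velocity $(s/r)\,\partial_\tau r$, so $\partial_\tau r=-vr$, with $v$ evaluated at that point. Since $r^2d\phi=s\rr\,d\theta$ and $|k^\alpha-1|\le|k-1|$,
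\[
\frac12\int_{\Sp}|\partial_\tau (r^2)|\,d\phi=2\pi\av{|v|}\le4\pi\av{|k^\alpha-1|}\le4\pi\delta .
\]
Integrating in time and using Proposition~\ref{p:decay}, we bound the area of the symmetric difference:
\begin{equation}\label{e:cauchy}
A(\tilde K_\tau\triangle\tilde K_{\tau'})\le Ce^{-c\tau}\qquad\text{for all }\tau'\ge\tau .
\end{equation}

Fix $\tau_0$ with $Ce^{-c\tau_0}\le\pi/2$, and $R$ with $\tilde K_{\tau_0}\subset RB$. For $\tau\ge\tau_0$ we then have $A(\tilde K_\tau\cap RB)\ge\pi/2$, and \eqref{e:box} yields
\begin{equation}\label{e:radii}
\frac{\pi}{8R}\,B\subset\tilde K_\tau\subset4R\,B .
\end{equation}
As $A(K_t)\to0$, the second inclusion shows that $K_t$ shrinks to the origin.

Since $\delta$ is integrable, $\delta(\tau_j)\to0$ for some sequence $\tau_j\to\infty$. Lemma~\ref{l:hill}(2) provides $L_j\in SL(2)$ with $L_j\tilde K_{\tau_j}\to B$ in the Hausdorff metric. The first inclusion in \eqref{e:radii} shows that the $L_j$ are bounded, so we may assume that $L_j\to L\in SL(2)$. Then $\tilde K_{\tau_j}$ converges to the ellipse $E=L^{-1}B$. Hausdorff convergence of convex bodies implies that the area of the symmetric difference tends to zero, so \eqref{e:cauchy} gives
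\[
A(\tilde K_\tau\triangle E)\le Ce^{-c\tau}\qquad\text{for all }\tau\ge0 .
\]
Hence $E$ is the only possible Hausdorff limit point of $\tilde K_\tau$ as $\tau\to\infty$. By Blaschke's selection theorem \cite{Sc}, the convex bodies satisfying \eqref{e:radii} form a compact set in the Hausdorff metric. Therefore $\tilde K_\tau\to E$. In other words, for every $\varepsilon>0$ we eventually have $(1-\varepsilon)B\subset L\tilde K_\tau\subset(1+\varepsilon)B$, and so $L(\partial\tilde K_\tau)\to\Sp$.
\end{proof}

\section{Expanding $p$-flow}

The following duality is due to Stancu \cite{S}. We include a direct proof.

\begin{lemma}\label{l:dual}
A smooth family $\{K_t\}\subset\Ks$ solves \eqref{e:con} if and only if $\{K_t^\circ\}$ solves \eqref{e:exp}.
\end{lemma}

\begin{proof}
The boundary of $K_t^\circ$ is parametrized by $\eta=z/s$, and
\[
[\eta,\eta_\theta]=s^{-2},\qquad[\eta_\theta,\eta_{\theta\theta}]=s^{-3}\rr .
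\]
So $K_t^\circ\in\Ks$, and by \eqref{e:k} its centro-affine curvature at $\eta(\theta)$ is $k^\circ=1/k(\theta)$. Let $s^\circ$ be its support function. Taking the normal component of $\partial_t\eta=-(\partial_t\log s)\,\eta$ gives $\partial_t\log s^\circ=-\partial_t\log s$ at corresponding points. Thus $\partial_t\log s=-k^\alpha$ exactly when $\partial_t\log s^\circ=(k^\circ)^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exp}]
Let $\{M_t\}_{t\in[0,T)}$ be the maximal solution of \eqref{e:con} starting from $K_0^\circ$. Polarity is an involution of $\Ks$, so by Lemma~\ref{l:dual} the family $K_t=M_t^\circ$ is the unique maximal solution of \eqref{e:exp} starting from $K_0$. By Theorem~\ref{t:con}, $T$ is finite and $M_t$ shrinks to the origin. Hence $K_t$ eventually contains any given disk.

Choose $N\in SL(2)$ with $N\tilde M_t\to B$, and let $L$ be the inverse transpose of $N$. The bodies $(N\tilde M_t)^\circ$ are dilates of $LK_t$, and they converge to $B$. Their areas therefore tend to $\pi$, and so $L\tilde K_t\to B$ as well.
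\end{proof}

\section{Homothetic solutions and the $p$-affine isoperimetric inequality}

Two further results of \cite{I1} follow at once.

\begin{corollary}
The homothetic solutions of \eqref{e:con} and \eqref{e:exp} in $\Ks$ are exactly the centered ellipses.
\end{corollary}

\begin{proof}
On a centered ellipse $k$ is constant, so it evolves by dilations. Conversely, for a homothetic solution $\tilde K_t$ is independent of $t$. It equals its limit, which is a centered ellipse.
\end{proof}

The second is the symmetric planar case of Lutwak's inequality \cite{Lu} for the $p$-affine length $\Omega_p(K)=\int_{\Sp}k^\alpha s\rr\,d\theta$.

\begin{corollary}
For $p>0$ and $K\in\Ks$,
\[
\Omega_p(K)^{p+2}\le2^{p+2}\pi^{2p}A(K)^{2-p},
\]
with equality exactly for centered ellipses.
\end{corollary}

\begin{proof}
By scaling, we may assume that $A(K)=\pi$, and the claim becomes $\Omega_p\le2\pi$. Start the flow \eqref{e:con} from $K$. Jensen's inequality and Proposition~\ref{p:decay} at $\tau=0$ give
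\[
\Omega_p=2\pi\av{k^\alpha}\le2\pi P^\alpha\le2\pi .
\]
Equality forces $k\equiv P=1$, and then $K$ is a centered ellipse by Lemma~\ref{l:hill}(2). Conversely, $k\equiv1$ on a centered ellipse of area $\pi$.
\end{proof}

\end{document}
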